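# The Bayes risk of multistage tests for every ratio of stage cost to observation cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test simple hypotheses in stages, at a cost $c$ per observation and $d$ per stage. Bartroff (2007) found the Bayes risk to within $o(d)$ when the costs are such that the optimal number of stages stays bounded, and left one class of hypotheses unsolved. We determine the Bayes risk to within $o(c+d)$ however $c$ and $d$ tend to zero, for every pair of hypotheses whose log-likelihood ratio has third moments. The moment exponent is sharp. For bounded $d/c$ the expansion contains the term $d\log_2\log\log(1/c)$ and a periodic term. The results also hold for finitely many hypotheses with unique nearest alternatives.

## 1. Introduction and results

### 1.1 The problem

Let $X_1,X_2,\dots$ be i.i.d. with one of $K\ge2$ distinct, mutually absolutely continuous densities $f_1,\dots,f_K$. A multistage test chooses the size of each stage from the data seen so far. It uses $N$ observations and $M$ stages, and ends with a decision $D$. For fixed priors $\pi_i>0$ and losses $w_i>0$, put

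$$r(\delta)=\sum_i\pi_i\{cE_iN+dE_iM+w_iP_i(D\ne i)\},\qquad r^*=\inf_\delta r(\delta).$$

Throughout, $c>0$ and $d\ge0$ tend to zero. Let $\Lambda_n^{ik}=\sum_{l\le n}\log(f_i/f_k)(X_l)$. We assume:

- **(A1)** $E_i|\Lambda_1^{ik}|^3<\infty$ for all $i,k$.
- **(A2)** For each $i$, a unique index $i'$ minimizes $E_i\Lambda_1^{ik}$ over $k\ne i$. This is automatic when $K=2$.

We use the notation

$$I_i=E_i\Lambda_1^{ii'},\quad S_n^i=\Lambda_n^{ii'}/I_i,\quad s_i^2=\operatorname{Var}_iS_1^i>0,\quad a=\log(1/c),\quad h=d/c,$$

$$t_i=a/I_i,\quad t=\min_it_i,\quad A=\{i:t_i=t\},\quad s_*=\max_{i\in A}s_i,\quad r_0=c\sum_i\pi_it_i .$$

### 1.2 Previous results

For $d=0$, Lorden [3] found tests within $o(c)$ of the Bayes risk. Lorden [4] showed that three stages suffice for first-order efficiency, and Xing and Fellouris [5] extended this to non-i.i.d. data. Schmitz [6] and Novikov [7] characterize optimal multistage tests by dynamic programming.

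The sharpest asymptotic results I know with a cost per stage are Theorems 4.1 and 4.2 of Bartroff [1]. They give $r^*$, and a test attaining it, to within $o(d)$ for $K=2$ under three restrictions.

1. The ratio $h$ lies in a fixed "critical band". In particular $a^\varepsilon\le h=o(a)$ for some $\varepsilon>0$.
2. The log-likelihood ratio has a fourth moment and is lattice or strongly nonlattice, or it has exponential moments.
3. The case $I_1=I_2$ with unequal variances is excluded. It is stated there to be unsolved.

We remove the first and third restrictions and replace the second by (A1). The reduction to one-sided tests follows an idea of [3] and [1]. The functions $F_s$ and $U$ below appear, in other notation, in [1, 2].

### 1.3 New results

Let $Z$ be standard normal with distribution function $\Phi$. Put

$$\psi(z)=E(Z-z)^+,\qquad U(\lambda)=\inf_z\{\Phi(z)+\lambda\psi(z)\},\qquad F_s(x)=s\sqrt{x\log(x/h^2)} .$$

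The function $U$ is concave and increases from $0$ to $1$ on $(0,\infty)$. For $h>1$ and $x>0$, let $m$ be the least positive integer with $x\le h^{3\cdot2^{m-1}}$, and set

$$G_s(x)=m+U\Big(\frac{s\,x^{2^{-m}}}{h}\prod_{k=2}^m\big[(2^k-2)s^2\log h\big]^{2^{-k}}\Big).\tag{1}$$

Finally, let

$$\Gamma=\begin{cases}\displaystyle\inf_v\sum_{i\in A}\pi_i\Big\{\Phi(v/s_i)+\frac{s_i\sqrt t}{h}\psi(v/s_i)\Big\},&t\le h^3,\\[2mm] \displaystyle\sum_{i\in A}\pi_iG_{s_i}\big(F_{s_*}(t)\big),&t>h^3.\end{cases}\tag{2}$$

**Theorem 1 (unbounded cost ratio).** Assume (A1) and (A2).

(a) If $h\to\infty$, however slowly, and $h=o(a)$, then

$$r^*=r_0+d\Big\{1+\Gamma+\sum_{i\notin A}\pi_iG_{s_i}(t_i-t)\Big\}+o(d).$$

(b) If $\liminf h/a>0$, then

$$r^*=r_0+d+\min_k\sum_i\pi_i\big\{c(t_k-t_i)^++d\,1\{t_i>t_k\}\big\}+o(d).$$

The explicit tests of Section 1.4 attain these expansions.

The case left open in [1] is $A=\{1,2\}$ with $s_1\ne s_2$. The error is $o(d)$ even when the number of stages tends to infinity.

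**Theorem 2 (bounded cost ratio).** Assume (A1) and (A2), and fix $H<\infty$. Suppose first that no $\Lambda_1^{ii'}$ is arithmetic, that is, concentrated on the multiples of one number. There are continuous functions $Q_h$ of period 1, uniformly bounded for $0\le h\le H$, such that

$$r^*=r_0+d\log_2\log a+c\,Q_h(\log_2\log a)+o(c)$$

uniformly in $0\le h\le H$. In general the same holds, with $Q_h$ depending also on the residues of $a$ modulo the spans of the arithmetic $\Lambda_1^{ii'}$. The periodic term cannot be replaced by a constant: $\max Q_h-\min Q_h\ge(1-o(1))h$ as $h\to\infty$.

Formula (25) gives $Q_h$ through limits of one-dimensional value functions; we do not claim a closed form. Every sequence of costs tending to zero has a subsequence covered by Theorem 1 or Theorem 2.

**Corollary 3.** Assume (A1) and (A2), and fix a sufficiently large $B$. Consider the tests with $P_i(D\ne i)\le\alpha$ and $E_iN\le I_i^{-1}\log(1/\alpha)+B$ for all $i$. As $\alpha\to0$, the infimum of $\sum_i\pi_iE_iM$ over these tests is

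$$\log_2\log\log(1/\alpha)+O(1).$$

This is the number of stages needed to come within a bounded number of observations of the best fully sequential test.

**Theorem 4 (sharpness).** For every $p<3$ there is a pair of hypotheses with $E_i|\Lambda_1^{12}|^p<\infty$, $i=1,2$, for which Theorem 1(a) fails.

### 1.4 The tests

For large $h$, define a *one-sided rule* for a walk with mean 1 and variance $s^2$. Let $x$ be the current distance to the boundary. Stop if $x\le0$. Otherwise take a stage of size $\lceil x-y(x)\rceil$, where

$$y(x)=\begin{cases}-h^{15/16},&0<x\le h^{7/4},\\ s\sqrt x\,z(x),&h^{7/4}<x\le h^3,\\ F_s(x),&x>h^3.\end{cases}\tag{3}$$

Here $z(x)$ minimizes $\Phi(z)+(s\sqrt x/h)\psi(z)$ over $|z|\le\log h$.

Put $x_i=t_i+I_i^{-1}\log(\pi_{i'}w_{i'}/\pi_i)$. The test $\delta(n)$ is as follows.

1. Take $n$ observations, and let $i$ be the maximum likelihood hypothesis.
2. Run the one-sided rule for $S^i$ with boundary $x_i$. When it stops, accept $i$, provided $\Lambda_N^{ik}\ge a+\sqrt a$ for all $k\ne i,i'$.
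3. If the proviso fails, or a stage would take the total sample size above $a^3$, *fall back*: take $\lceil a^{5/4}\rceil$ new observations and decide by maximum likelihood on these alone.

In Theorem 1(a) with $t>h^3$, use $n=\lceil t-F_{s_*}(t)\rceil$. With $t\le h^3$, use $n=\lceil t-v\sqrt t\rceil$, where $v$ minimizes the sum in (2) over $|v|\le\log h$.

In Theorem 1(b) with $h\asymp a$, use $n=\lceil t_k+a^{3/4}\rceil$ for the minimizing $k$. If $h/a\to\infty$, use instead the one-stage maximum likelihood test of size $\lceil\sqrt{ah}\rceil$.

## 2. The one-sided problem

In Sections 2–4 we fix $i$, work under $P_i$, and drop the indices $i$ and $s$. Thus $S_n$ has steps of mean 1 and variance $s^2$, and $e^{-IS_n}$ is a martingale. The letter $C$ denotes constants independent of $c,d,x$.

### Basic estimates

Let $\Omega_n(x)=E(S_n-x)^+$. It is nondecreasing in $n$ and 1-Lipschitz in $x$. Under (A1), Nagaev's inequality [8] states that

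$$|P(S_n-n\le zs\sqrt n)-\Phi(z)|\le Cn^{-1/2}(1+|z|)^{-3}.$$

Integrating it gives

$$|\Omega_n(n+zs\sqrt n)-s\sqrt n\,\psi(z)|\le C(1+z^+)^{-2}\tag{4}$$

and, under the quantile coupling,

$$E|S_n-n-s\sqrt n\,Z|\le C.\tag{5}$$

We have $\psi(z)\asymp z^{-2}e^{-z^2/2}$ for $z\ge1$. So for large $x$, $z\ge1$ and $1\le n\le x-zs\sqrt x+O(1)$, (4) gives

$$\Omega_n(x)\le Cz^{-2}\big(1+\sqrt x\,e^{-z^2/2}\big).\tag{6}$$

Put $\rho(x)=\log\log(e^e+x^+)$. Concavity on $[0,\infty)$ gives $\rho(y)\le\rho(\mu)\max(1,y/\mu)$ for $\mu>0$. Hence, if $Y$ has mean $\mu>0$ and $0<\varepsilon\le1$, Chebyshev's inequality yields

$$E[\rho(Y)+\rho(\mu);\,|Y-\mu|>\varepsilon\mu]\le C\rho(\mu)\frac{\operatorname{Var}Y}{\varepsilon^2\mu^2}.\tag{7}$$

### The value function

Define

$$V(x)=\inf E\big[N+hM+e^{I(x-S_N)}\big],\qquad W(x)=V(x)-x .$$

The infimum is over multistage sampling rules with $EN<\infty$, including the rule that takes no observations. The function $V$ is concave and nondecreasing in $e^{Ix}$. It is therefore continuous, and nearly optimal rules can be chosen measurably in $x$. Conditioning on the first stage gives

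$$V(x)=\min\Big\{e^{Ix},\ \inf_{n\ge1}[n+h+EV(x-S_n)]\Big\}.\tag{8}$$

Sampling one observation at a time until $S_n\ge x$ costs at most $C(1+h)(1+x^+)$. This is less than $e^{Ix}$ for $x>x_*:=C\log(2+h)$. Therefore

$$W(x)=h+\inf_{n\ge1}EW(x-S_n),\qquad x>x_*.\tag{9}$$

**Lemma 5.** For all $x$ and $h\ge0$,
$$x^--C\le W(x)\le x^-+C(1+h)\rho(x).$$
The lower bound does not use (A1).

*Proof.* By Wald's identity, $W(x)=\inf E[hM+e^{IY}-Y]$ with $Y=x-S_N$. Thus $W\ge-C$. Also $W(x)\ge-x$ because $V\ge0$.

For the upper bound, stop at once if $x\le0$. While the distance $x$ exceeds a large constant, take a stage of size $n=\lfloor x-x^{3/4}\rfloor$. Then $\Omega_n(x)\le C$ by (6), and Jensen's inequality gives

$$E\rho(x-S_n)\le\rho(2x^{3/4})\le\rho(x)-\tfrac14 .$$

So the expected number of these stages is at most $4\rho(x)$, and their total expected overshoot is at most $C\rho(x)$. Wald's identity, applied after each finite number of stages, shows that their expected total size is finite. If the distance is still positive, finish one observation at a time, at cost at most $C(1+h)$. ∎

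## 3. Large $h$, uniformly in the number of stages

In this section $h\to\infty$ and $L=\log h$. Let $R(x)=E[hM+S_N-x]$ for the rule (3). Then $R(x)=x^-$ for $x\le0$. The rule costs at most $x+R(x)+1$ in the problem defining $V$, so $W\le R+1$.

**Proposition 6.** Uniformly in $x$,

$$R(x)\le h\{G(x)+o(1)\}\quad(x>0),\qquad W(x)\ge h\{G(x)-o(1)\}\quad(x\ge\sqrt h).$$

The second inequality needs only a finite variance.

*Proof.* For $\lambda>0$ define

$$b_1(\lambda)=(\lambda h/s)^2,\qquad b_{k+1}(\lambda)=\frac{b_k(\lambda)^2}{(2^{k+1}-2)s^2L}.$$

The argument of $U$ in (1) is the $\lambda$ for which $x=b_m(\lambda)$. For fixed $\lambda,\theta>0$, taking logarithms shows that, uniformly in $k\ge1$,

$$\log b_k(\lambda)=2^k\{L+O(\log L)\},\qquad F(\theta b_{k+1}(\lambda))=(\sqrt\theta+o(1))\,b_k(\lambda).\tag{10}$$

Below, $Y=x-S_n$ denotes the distance after a stage of size $n$.

**Step 1: the upper bound for $x\le h^3$.** Suppose that $h\le x\le2h^3$, $|z|\le CL$ and $n=x-zs\sqrt x+O(1)$. By (5) there is a coupling with $E|Y-s\sqrt x(z+Z)|=O(L)$. Hence, for $u=o(\sqrt x)$,

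$$EY^-=s\sqrt x\,\psi(z)+O(L),\qquad P(Y>u)=\Phi(z)+o(1),\qquad E|Y|\le CLh^{3/2}.\tag{11}$$

Since $\Phi(-L)+h\psi(L)\to0$, restricting the infimum defining $U(\lambda)$ to $|z|\le L$ changes it by $o(1)$, uniformly for $\lambda\le h$.

Consider one stage of the rule (3).

- In the first range, $E|Y|\le2h^{15/16}$ and $P(Y>0)\le Ch^{-1/8}$. Thus $E[\rho(Y);Y>0]\le\rho(h)\{P(Y>0)+E|Y|/h\}=o(1)$.
- In the second range, $EY^-\le2h$ by (11) and the choice of $z(x)$.
- In the third range, $EY^-\le Ch/\log x$ by (6).

In the last two ranges $E|Y|\le x^{2/3}$. So in every range $\rho(x)1\{x>0\}$ decreases in mean by at least $1/4$ per stage. As in Lemma 5, it follows that $EN<\infty$ and $R(x)\le Ch\rho(x)$ for $x>0$.

Inserting this bound in $R(x)=h+ER(Y)$ gives $R(x)\le h+o(h)$ on $(0,h^{7/4}]$. Consequently, for any random variable $Y$ with $E|Y|\le CLh^{3/2}$,

$$ER(Y)\le EY^-+hP(Y>0)+o(h),\tag{12}$$

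because $E[\rho(Y);Y>h^{7/4}]\le\rho(h^{7/4})h^{-7/4}E|Y|=o(1)$. Together with (11), this proves

$$R(x)\le h\{1+U(s\sqrt x/h)+o(1)\},\qquad 0<x\le h^3 .$$

**Step 2: the upper induction.** Fix $\lambda>0$ and $\varepsilon\in(0,1)$. Put $B_k=e^{2\varepsilon}b_k(\lambda)$ and $\beta_k=\sup_{0<x\le B_k}R(x)/h\ge1$. Note that $B_1<h^3<B_2$. Step 1 gives $\beta_1\le1+U(e^\varepsilon\lambda)+o(1)$, and $R/h\le2+o(1)$ on $(0,h^3]$.

Let $\max(B_k,h^3)<x\le B_{k+1}$. By (10) and Step 1,

$$EY\le F(B_{k+1})\le e^{-\varepsilon/2}B_k,\qquad \operatorname{Var}Y\le\frac{B_k^2}{2^kL},\qquad EY^-\le\frac{Ch}{2^kL}.$$

Shift $Y$ up to have mean $e^{-\varepsilon/2}B_k$ and apply (7) to bound $E[\rho(Y);Y>B_k]$. This gives

$$R(x)/h\le1+\beta_k+C_\varepsilon\frac{k+\log L}{2^kL}.$$

The sum of these errors over all $k$ is $o(1)$. Since $\varepsilon$ is arbitrary, we have, uniformly in $k$,

$$R(x)\le h\{k+U(\lambda)+o(1)\},\qquad 0<x\le b_k(\lambda).\tag{13}$$

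**Step 3: an overshoot lower bound.** Steps 3 and 4 use only a finite variance. We claim that for fixed $\varepsilon\in(0,1)$ and large $h$,

$$\Omega_n(x)\ge h\,x^{\varepsilon/6}\qquad\text{if }x\ge h^3\text{ and }n\ge x-(1-\varepsilon)F(x).\tag{14}$$

If $z\to\infty$ and $z=o(\sqrt n)$, then

$$P(S_n-n\ge zs\sqrt n)\ge e^{-(1+o(1))z^2/2}.$$

To see this standard bound, fix $u>0$ and split the sum into $q=\lceil z^2/u^2\rceil$ nearly equal blocks. By the central limit theorem, each centred block exceeds $zs\sqrt n/q$ with probability tending to $\Phi(-u)$. Multiply these probabilities, and then let $u\to\infty$.

It suffices to prove (14) for the smallest allowed $n$. For that $n$,

$$\Omega_n(x)\ge\sqrt x\,P(S_n\ge x+\sqrt x)\ge\sqrt x\,(x/h^2)^{-(1-\varepsilon)^2/2-o(1)}\ge h(x/h^2)^{\varepsilon/2}.$$

This proves (14).

**Step 4: the lower induction.** Since $\sqrt h>x_*$, (9) and Lemma 5 give

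$$W(y)\ge y^-+h1\{y\ge\sqrt h\}-C.\tag{15}$$

Let $x\ge b_1(\lambda)$ and let $n$ be arbitrary. Pass to a subsequence along which $(x-n)/(s\sqrt x)\to z\in[-\infty,\infty]$. By (15), $\liminf EW(Y)/h$ is at least:

- $\Phi(z)+\lambda\psi(z)$ if $z$ is finite, by the central limit theorem and Fatou's lemma;
- $1$ if $z=+\infty$, by Chebyshev's inequality;
- $+\infty$ if $z=-\infty$, because $EY^-\ge n-x$.

By (9), $W(x)\ge h\{1+U(\lambda)-o(1)\}$ uniformly for $x\ge b_1(\lambda)$.

Now put $B_k=(1-\varepsilon)^6b_k(\lambda)$ and $\beta_k=\min\{k+1,\inf_{x\ge B_k}W(x)/h\}$. We have just shown that $\beta_1\ge1+U((1-\varepsilon)^3\lambda)-o(1)$.

Let $x\ge B_{k+1}$. If $n\ge x-(1-\varepsilon)F(x)$, then $EW(Y)\ge(k+1)h$ by (14). Otherwise, (10) gives $EY\ge(1-\varepsilon)F(x)\ge B_k/(1-\varepsilon)$, and so

$$P(Y<B_k)\le\frac{s^2x}{\varepsilon^2(1-\varepsilon)^2F(x)^2}\le\frac{C_\varepsilon}{2^kL}.$$

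Using (9) and $W\ge-C$, we obtain $\beta_{k+1}\ge1+\beta_k-C_\varepsilon k/(2^kL)$. The errors again sum to $o(1)$. Hence, uniformly in $k$,

$$W(x)\ge h\{k+U(\lambda)-o(1)\},\qquad x\ge b_k(\lambda).\tag{16}$$

**Step 5: uniformity in $x$.** Choose $\lambda_1<\dots<\lambda_q$ so that the values $U(\lambda_j)$ cut $[0,1]$ into pieces shorter than $\varepsilon$. Let $m$ be as in (1). By (10), $x\le b_{m+1}(\lambda_1)$, and $x\ge b_{m-1}(\lambda_q)$ if $m\ge2$. Apply (13) and (16) at the two points $b_k(\lambda_j)$ adjacent to $x$. If $x<b_1(\lambda_1)$, use (15) in place of (16). This proves both inequalities with error $2\varepsilon+o(1)$. ∎

We record some consequences. By (10), for fixed $\theta\in(1,2)$ and uniformly in $k\ge1$,

$$G\big(h^{2^k(\theta+o(1))}\big)=k+1+o(1).\tag{17}$$

The function $G$ is nondecreasing and satisfies $G\le C\rho$. Its jumps are uniformly $o(1)$, by (17) with $\theta=3/2$. Also $u\mapsto U(e^u)$ is 1-Lipschitz, by concavity of $U$. Thus

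$$|G(x')-G(x)|\le|\log(x'/x)|+o(1),\qquad \tfrac12\le x'/x\le2.\tag{18}$$

Suppose that $Y$ has mean $\mu\ge h$ and variance at most $C\mu^2/\log\mu$. Apply (7) with $\varepsilon=(\log\mu)^{-1/4}$. Proposition 6 and (18) then give

$$EW(Y)\ge h\{G(\mu)-o(1)\},\qquad ER(Y)\le EY^-+h\{G(\mu)+o(1)\}.\tag{19}$$

## 4. Bounded $h$: the periodic term

Let $0\le h\le H$. Constants may now depend on $H$, and we take $x_*$ to be a fixed constant. If $S_1$ is arithmetic with span $\eta$, let $\xi$ be the residue of $x$ modulo $\eta$. Otherwise the index $\xi$ is to be ignored. All estimates are uniform in $h$ and $\xi$.

**Proposition 7.** There are uniformly bounded, equicontinuous functions $p_{h,\xi}$ of period 1 such that, as $x\to\infty$,

$$W(x)=h\log_2\log x+p_{h,\xi}(\log_2\log x)+o(1).$$

*Proof.* We first show that an optimal stage roughly halves $\log x$. We then obtain a modulus of continuity at one large scale from the renewal theorem, and carry it to all larger scales by coupling.

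**Step 1: locating the optimal stage.** Put $f(x)=W(x)-(x_*-x)^+$. By Lemma 5, $|f|\le C\rho$.

In the definition of $V$ we may restrict to rules that stop at distance at most $x_*$, since continuing is cheaper at larger distances. Hence $0\le V(x+v)-V(x)\le e^{Ix_*}(e^{Iv}-1)$ for $v\ge0$. So $f$ is $C$-Lipschitz.

Next, (8) gives

$$n+h+EV(x-S_n)\ge1+EV(x-S_1)\quad(n\ge1),\qquad e^{Ix}=Ee^{I(x-S_1)}\ge EV(x-S_1).$$

Therefore $EW(x-S_1)\le W(x)+1\{x\le x_*\}$. By Jensen's inequality,

$$E(x_*-x+S_1)^+\ge(x_*-x)^++1\{x\le x_*\}.$$

Subtracting gives $Ef(x-S_1)\le f(x)$. Thus *$Ef(x-S_n)$ is nonincreasing in $n$.*

Let $\ell=\log x$ be large, and put

$$n_-=\lceil x-s\sqrt{x\ell}\,\rceil,\qquad n_+=\lceil x-s\sqrt x(\sqrt\ell-\ell^{-1/4})\rceil .$$

By (6), $\Omega_{n_-}(x-x_*)\le C/\ell$. By (4), $\Omega_{n_+}(x)\ge e^{\ell^{1/4}}/(C\ell)$, which is much larger than $\rho(x)$. So by Lemma 5 the infimum in (9) can be restricted to $n\le n_+$. Using monotonicity,

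$$h+Ef(x-S_{n_+})\le f(x)\le h+Ef(x-S_{n_-})+C/\ell.\tag{20}$$

In the arithmetic case, fix $\xi$ and replace $f(x)$ by its value at the largest point of $\xi+\eta\mathbb Z$ not exceeding $x$. The new $f$ is constant on lattice cells instead of Lipschitz. The bound $|f|\le C\rho$ and the monotonicity persist. So does (20), because the two overshoot estimates tolerate a bounded shift of $x$.

**Step 2: a recursion on the logarithmic scale.** Put $u(\ell)=f(e^\ell)-h\log_2\ell$ for $\ell\ge1$. Call $n$ *admissible* if $n=x-s\sqrt x\{\sqrt\ell+O(\ell^{-1/4})\}$, and write

$$x-S_n=s\sqrt x(\sqrt\ell+Z_n).$$

For admissible $n$, (5) gives a coupling with $E|Z_n-Z|\le C\ell^{-1/4}$.

Let $\bar z$ be the point of $[-\sqrt\ell/2,\sqrt\ell/2]$ nearest to $z$, and define

$$T_\ell(z)=\ell/2+\log s+\log(\sqrt\ell+\bar z).$$

For large $\ell$,

$$\ell/2\le T_\ell\le\ell/2+\log\ell,\qquad|\partial_\ell T_\ell|\le\tfrac12+1/\ell,\qquad|\partial_zT_\ell|\le2/\sqrt\ell .$$

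By (7), replacing $Z_n$ by $\bar Z_n$ changes $Ef(x-S_n)$ by $O(\ell^{-1}\log\ell)$. So for admissible $n$,

$$h+Ef(x-S_n)-h\log_2\ell=Eu(T_\ell(Z_n))+O(\ell^{-1/2}).$$

Thus (20) becomes

$$Eu(T_\ell(Z_{n_+}))-C\ell^{-1/2}\le u(\ell)\le Eu(T_\ell(Z_{n_-}))+C\ell^{-1/2}.\tag{21}$$

Since $T_\ell\le2\ell/3$, the errors sum geometrically when (21) is iterated. Hence $|u|\le C$.

**Step 3: smoothing at one scale.** Consider functions $g$ with $|g|\le C$ that are $C$-Lipschitz or, in the arithmetic case, constant on lattice cells. Put $g_J(y)=J^{-1}\int_0^Jg(y-v)\,dv$. Uniformly in $g$ and $y$,

$$J^{-1}\sum_{j=0}^{J-1}Eg(y-S_j)-g_J(y)\to0\qquad(J\to\infty).\tag{22}$$

Indeed, let $\mathcal U=\sum_{j\ge0}P(S_j\in\cdot)$. Blackwell's theorem [9, Chapter XI] says that $\mathcal U[v,v+b)\to b$ as $v\to\infty$. This holds for every $b>0$ in the nonarithmetic case, and for $b=\eta$ in the arithmetic case.

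The measure $\sum_{j<J}P(S_j\in\cdot)$ has total mass $J$ and is dominated by $\mathcal U$. By the law of large numbers it gives mass $J-o(J)$ to $[0,J]$, while $\mathcal U[0,J]=J+o(J)$. So it differs from $\mathcal U|_{[0,J]}$ by $o(J)$ in total variation. Riemann sums now give (22).

Take $J=\lceil x^{1/4}\rceil$ and $g(y)=f(\tilde y)+h-h\log_2\ell$, where $\tilde y$ is the point of $[\frac12s\sqrt{x\ell},\frac32s\sqrt{x\ell}]$ nearest to $y$. This $g$ is bounded because $u$ is.

By monotonicity, (20) remains true if we average its left side over $n_+\le n<n_++J$ and its right side over $n_--J\le n<n_-$. So, up to $o(1)$, $u(\ell)$ lies between two quantities of the form

$$J^{-1}\sum_{j<J}Eg(x-S_{n+j})=Eg_J(x-S_n)+o(1),$$

with $n$ admissible. Since $g_J$ is $C/J$-Lipschitz, (5) allows us to replace $S_n$ by $n+s\sqrt nZ$. For $0\le v\le J$, the law of $x-v-n-s\sqrt nZ$ is within $o(1)$ in total variation of the normal law $\nu_\ell=N(s\sqrt{\ell e^\ell},s^2e^\ell)$. Therefore

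$$u(\ell)=\int g\,d\nu_\ell+o(1)=\int u(\log\max(y,e))\,\nu_\ell(dy)+o(1).$$

For $\ell,\ell'\in[\ell_0,3\ell_0]$, the total variation distance between $\nu_\ell$ and $\nu_{\ell'}$ is at most $C\sqrt{\ell_0}|\ell-\ell'|$. On this interval we thus have

$$|u(\ell)-u(\ell')|\le\varepsilon_0+\kappa_0|\ell-\ell'|,$$

where $\kappa_0=C\sqrt{\ell_0}$, and $\varepsilon_0\to0$ as $\ell_0\to\infty$.

**Step 4: all larger scales.** Let $\mathcal I_k=[2^k\ell_0,\,2^{k+1}\ell_0+(3/2)^k\ell_0]$. For large $\ell_0$, $T_\ell$ takes values in $\mathcal I_k$ whenever $\ell\in\mathcal I_{k+1}$.

Suppose that $|u(\ell)-u(\ell')|\le\varepsilon_k+\kappa_k|\ell-\ell'|$ on $\mathcal I_k$. For $\ell,\ell'\in\mathcal I_{k+1}$, use the upper bound in (21) at $\ell$ and the lower bound at $\ell'$, and couple both variables with the same $Z$. The derivative bounds for $T$ give the same inequality on $\mathcal I_{k+1}$, with

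$$\kappa_{k+1}=\kappa_k\Big(\frac12+\frac1{2^k\ell_0}\Big),\qquad\varepsilon_{k+1}=\varepsilon_k+C\kappa_k(2^k\ell_0)^{-3/4}+C(2^k\ell_0)^{-1/2}.$$

Hence for every $k$ and all $\ell,\ell'\in\mathcal I_k$,

$$|u(\ell)-u(\ell')|\le\varepsilon(\ell_0)+C\sqrt{\ell_0}\,2^{-k}|\ell-\ell'|,\tag{23}$$

where $\varepsilon(\ell_0)=\varepsilon_0+C\ell_0^{-1/4}\to0$.

**Step 5: convergence.** Put $\mathcal J(\ell)=[\ell,\ell+4\log\ell]$. For large $\ell$ and $\ell'\in\mathcal J(2\ell)$, $T_{\ell'}$ takes values in $\mathcal J(\ell)$. Iterating (21) shows that $u(2^j\ell)$ lies, up to $C\ell^{-1/2}$, between the infimum and the supremum of $u$ on $\mathcal J(\ell)$.

If $2^k\ell_0\le\ell\le2^{k+1}\ell_0$, then $\mathcal J(\ell)\subset\mathcal I_k$. So (23) gives

$$\sup_{j\ge0}|u(2^j\ell)-u(\ell)|\le\varepsilon(\ell_0)+C\ell_0^{3/2}\ell^{-1}\log\ell+C\ell^{-1/2}.$$

Let $\ell\to\infty$ and then $\ell_0\to\infty$. It follows that $p_{h,\xi}(\theta)=\lim_ju(2^{j+\theta})$ exists and has period 1, and that $u(\ell)-p_{h,\xi}(\log_2\ell)\to0$.

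Finally, (23) gives $|p_{h,\xi}(\theta)-p_{h,\xi}(\theta')|\le\varepsilon(\ell_0)+C\ell_0^{3/2}|\theta-\theta'|$ on a closed period. This holds for every large $\ell_0$, which proves equicontinuity. ∎

## 5. Reduction of the testing problem

For a first stage of size $n$, put

$$Y_i=x_i-S_n^i,\qquad\mathcal F(n)=\sum_i\pi_iE_iW_i(Y_i).$$

**Lemma 8.** Suppose that $h=O(a)$.

(i) Assuming only finite variances,
$$r^*/c\ge\sum_i\pi_ix_i+h+\inf_n\mathcal F(n)-o(1).$$

(ii) If $n\asymp a$ and $h\to\infty$, then
$$r(\delta(n))/c\le\sum_i\pi_ix_i+h+\sum_i\pi_iE_iR_i(Y_i)+O(1).$$

(iii) If $n\asymp a$, and the rule (3) in $\delta(n)$ is replaced by rules attaining $V_i$ to within $1/a$, then
$$r(\delta(n))/c\le\sum_i\pi_ix_i+h+\mathcal F(n)+o(1).$$

*Proof.* By the likelihood ratio identity,

$$\frac{r(\delta)}c=\sum_i\pi_iE_i\Big[N+hM+1\{D=i\}\sum_{k\ne i}\frac{\pi_kw_k}{\pi_i}e^{a-\Lambda_N^{ik}}\Big].\tag{24}$$

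The term with $k=i'$ equals $e^{I_i(x_i-S_N^i)}$. Recall also that maximum likelihood on $n$ observations errs with probability exponentially small in $n$.

(i) A one-stage test of size $Ca$ has risk $O(ca)$, so we need only consider tests with risk $O(ca)$. Such a test takes a first stage of some size $n\ge1$ and has $P_i(D\ne i)=O(ca)$.

Turn it into a one-sided rule for $i$ as follows. On $\{D\ne i\}$, continue one observation at a time until $S^i\ge x_i$. The added cost, including the terminal penalty, is at most

$$C(1+h)E_i\big[1+x_i+\sup_l(S_l^i)^-;\,D\ne i\big].$$

The martingale $e^{-I_iS_l^i}$ shows that the supremum has an exponential tail. By Cauchy–Schwarz, the added cost is $O(a^2\sqrt{ca})=o(1)$.

The one-sided rule has first stage $n$, so it costs at least

$$n+h+E_iV_i(Y_i)=x_i+h+E_iW_i(Y_i).$$

Now (24) gives (i).

(ii), (iii) Errors made after falling back contribute $o(c)$ to the risk. For the other errors we use the representation (24), in which the terms with $k\ne i'$ are $O(e^{-\sqrt a})$. Under $P_i$, the first stage selects a hypothesis other than $i$ with exponentially small probability. Since $N,M\le2a^3$, this event contributes $o(1)$ to $r/c$.

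Consider the *unaltered rule*, which takes $n$ observations and then runs the one-sided rule for $i$ to its end. Its cost is at most $x_i+h+E_iR_i(Y_i)+1$ in (ii), and $x_i+h+E_iW_i(Y_i)+1/a$ in (iii). Both are $O(a\log a)$. Falling back costs $O(a^{5/4})$. It therefore suffices to show that the unaltered rule triggers a fallback with $P_i$-probability $O(a^{-3/2})$.

Markov's inequality, applied to its sample size and to its terminal penalty, gives

$$P_i(N>a^3)+P_i(\Lambda_N^{ii'}<a-\sqrt a)=O(a^{-3/2}).$$

By (A2), choose $\beta>1$ so that $\Xi_l^k=\Lambda_l^{ik}-\beta\Lambda_l^{ii'}$ has positive drift for every $k\ne i,i'$. Outside the two events just bounded, a fallback implies that $\Xi_l^k<0$ for some such $k$ and some $l\ge n$. By Doob's inequality for the reverse martingale $\Xi_l^k/l$, this has probability at most $CE_i|\Xi_n^k/n-E_i\Xi_1^k|^3$. The Marcinkiewicz–Zygmund inequality bounds this by $O(n^{-3/2})$. ∎

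## 6. Proofs of the main results

Recall that $x_i=t_i+O(1)$. Lemma 5 gives $\mathcal F(n)\ge\pi_i(n-x_i)-C$ for each $i$. Consequently, *if $\mathcal F(n)=o(a)$, then $n\le t+o(a)$.*

### Proof of Theorem 1(a)

*Upper bound.* Take $n$ as in Section 1.4, so that $n\sim t$.

For $i\notin A$, $Y_i$ has mean asymptotic to $t_i-t$ and variance $O(a)$, and $E_iY_i^-=O(1)$. By (18) and (19),

$$E_iR_i(Y_i)\le hG_{s_i}(t_i-t)+o(h).$$

We also have $\sum_{i\in A}\pi_iE_iR_i(Y_i)\le h\Gamma+o(h)$, for the following reasons.

- If $t\le h^3$, use (11) and (12) with $z=v/s_i$. The restriction $|v|\le L$ changes $\Gamma$ by $o(1)$, since $\Phi(-L/s_i)+h\psi(L/s_i)\to0$.
- If $t>h^3$, then $Y_i$ has mean $F_{s_*}(t)+O(1)\asymp\sqrt{a\log a}$ and variance $O(a)$. Since $s_i\le s_*$, (6) gives $E_iY_i^-\le Ch/\log a$. Now use (19).

Lemma 8(ii) gives the upper bound.

*Lower bound.* Choose $n$ with $\mathcal F(n)\le\inf\mathcal F+1$. The upper bound shows that $\mathcal F(n)=O(h\rho(a))$, and that $\mathcal F(n)=O(h)$ when $t\le h^3$. In either case $\mathcal F(n)=o(a)$, so $n\le t+o(a)$. For $i\notin A$, (18) and (19) then give

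$$E_iW_i(Y_i)\ge hG_{s_i}(t_i-t)-o(h).$$

By Lemma 8(i), it remains to show that $\Sigma:=\sum_{i\in A}\pi_iE_iW_i(Y_i)\ge h\Gamma-o(h)$.

Suppose that $t\le h^3$, and put $v=(t-n)/\sqrt t$. We use (15), noting that $\sqrt h=o(\sqrt t)$.

- If $|v|\le L$, the claim follows from (11).
- If $v>L$, then $P_i(Y_i\ge\sqrt h)\to1$. This suffices because $\Gamma\le\sum_{i\in A}\pi_i$.
- If $v<-L$, then $E_iY_i^-\ge s_i\sqrt t\,\psi(-L/s_i)-O(L)$ by monotonicity of $\Omega_n$. This suffices because $\Phi(-L/s_i)\to0$.

Suppose that $t>h^3$, and fix $\varepsilon\in(0,1/2)$. If $n\ge t-(1-\varepsilon)F_{s_*}(t)$, apply (14) to an index $i\in A$ with $s_i=s_*$. It gives $\Sigma\ge\pi_iht^{\varepsilon/6}-C\ge h\Gamma$.

Otherwise every $Y_i$ with $i\in A$ has mean at least $(1-\varepsilon)F_{s_*}(t)-C$ and variance $O(a)$. Then (18) and (19) give $\Sigma\ge h\{\Gamma-2\varepsilon-o(1)\}$. Let $\varepsilon\to0$. ∎

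### Proof of Theorem 1(b)

By passing to subsequences, we may assume that $h/a\to\infty$ or $h\asymp a$.

In the first case the stated expansion is $d+o(d)$, and the one-stage test of Section 1.4 attains it. Every test that samples has risk at least $d$, and a test that does not sample has risk bounded away from zero.

Let $h\asymp a$, and put

$$\Psi(y)=\sum_i\pi_i\{(y-t_i)^++h1\{t_i>y\}\}.$$

This function attains its minimum at one of the $t_k$. For $n=\lceil t_k+a^{3/4}\rceil$, (12) and Chebyshev's inequality give $\sum_i\pi_iE_iR_i(Y_i)\le\Psi(t_k)+o(h)$.

Conversely, a nearly minimizing $n$ is $O(a)$, so we may assume that $n/a\to\tau<\infty$. Then (15) and the law of large numbers give $\mathcal F(n)\ge\Psi(\tau a)-o(h)$. Lemma 8 completes the proof. ∎

### Proof of Theorem 2

Let $p_i$ be the function of Proposition 7 for $S^i$. In the arithmetic case use the residue of $x_i$, which is also the residue of $Y_i$. Put

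$$\omega_i(y)=h\log_2\log y+p_i(\log_2\log y).$$

Then $\omega_i(\sqrt y)=\omega_i(y)-h$, and $\omega_i(y')=\omega_i(y)+o(1)$ whenever $\log y'\sim\log y$.

Take $n=\lceil t-\sqrt t\log t\rceil$. By (6), $E_iY_i^-\to0$ for all $i$. The variance of $Y_i$ is $O(a)$. Its mean is of order $\sqrt a\log a$ for $i\in A$, and of order $a$ otherwise. Lemma 5, (7) and Proposition 7 give

$$E_iW_i(Y_i)=\omega_i(a)-h1\{i\in A\}+o(1).$$

Now let $n$ minimize $\mathcal F$ to within $o(1)$. Then $n\le t+o(a)$. For $i\notin A$, $Y_i$ again has mean of order $a$, so $E_iW_i(Y_i)\ge\omega_i(a)-o(1)$. For $i\in A$, (9) gives

$$E_iW_i(Y_i)\ge W_i(x_i)-h=\omega_i(a)-h+o(1).$$

Parts (i) and (iii) of Lemma 8 now prove the expansion, and supply a test attaining it, with

$$Q_h(\theta)=\sum_i\pi_i\Big\{I_i^{-1}\log\frac{\pi_{i'}w_{i'}}{\pi_i}+h1\{i\notin A\}+p_i(\theta)\Big\}.\tag{25}$$

For the last assertion, fix $\theta\in(0,1)$ and take $x=h^{2^{k+\theta}}+O(1)$ with the required residue. By Proposition 6 and (17), $W_i(x)/h=k+1+o(1)$ as $h\to\infty$, uniformly in $k$. Letting $k\to\infty$ for each fixed $h$ gives

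$$p_i(\log_2\log h+\theta)=h\{1-\theta-\log_2\log h+o(1)\}\qquad(h\to\infty).$$

The main term is the same for every $i$. Comparing $\theta$ near 0 with $\theta$ near 1 proves the assertion. ∎

### Proof of Corollary 3

For any test put

$$\mathcal N=\sum_i\pi_i(E_iN-t_i),\qquad\mathcal M=\sum_i\pi_iE_iM-\log_2\log a,\qquad\mathcal E=c^{-1}\sum_i\pi_iP_i(D\ne i).$$

By Theorem 2, $\inf(\mathcal N+h\mathcal M+w\mathcal E)=O(1)$ for each fixed $h\ge0$ and $w>0$. Taking $c=\alpha$ and $h=w=1$ gives the lower bound.

For the upper bound, take a test within 1 of the infimum for $(h,w)=(1,2)$. Comparison with the infima for $(2,2)$ and $(0,2)$ gives $\mathcal M=O(1)$. Comparison with $(1,1)$ gives $\mathcal E=O(1)$. Hence $\mathcal N=O(1)$ as well.

Take $c$ to be a sufficiently small constant multiple of $\alpha$, so that all error probabilities are at most $\alpha$. Wald's lower bound

$$I_iE_iN\ge(1-2\alpha)\log\frac{1-\alpha}{\alpha}$$

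shows that each $E_iN-t_i$ is bounded below. Since $\mathcal N=O(1)$, each is also bounded above. ∎

### Proof of Theorem 4

Choose $q$ with $\max(p,2)<q<3$. On $\mathbb R$, let

$$f_1(y)\propto(1+|y|)^{-q-1}\min(1,e^y),\qquad f_2(y)=f_1(-y).$$

Then $\Lambda_1^{12}=X_1$. Under $P_i$, the steps of $S^i$ have all moments of order less than $q$, and $P_i(S_1^i>y)\asymp y^{-q}$ as $y\to\infty$. By symmetry, $A=\{1,2\}$ and $s_1=s_2$.

Choose $\beta\in(1/2,1/(q-1))$ and put $\zeta=1-\beta(q-1)>0$. Choose $m\ge3$ with $2^{1-m}<\zeta$. Let $h=a^\gamma$, where $2^{-m}<\gamma<\beta2^{1-m}$. By (17),

$$G(F(t))=m-1+o(1),\qquad G(a^\beta)=m+o(1).$$

Theorem 1(a) would therefore give $r^*=r_0+md+o(d)$.

Let $n_0=\lceil t-a^\beta\rceil$. For $l\le n_0$, consider the event that step $l$ is the only one of the first $n_0$ steps exceeding $4a^\beta$, and that the centred sum of the other steps is at least $-a^\beta$. These events are disjoint. Since $\beta>1/2$ and $\beta q>1$, each has probability at least $a^{-\beta q}/C$. On each of them, $S_{n_0}^i-x_i\ge a^\beta$. Hence

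$$E_iY_i^-\ge a^\zeta/C\qquad\text{for all }n\ge n_0,$$

and $a^\zeta/h\to\infty$.

For $n<n_0$, $Y_i$ has mean at least $a^\beta-C$ and variance $O(a)$. The lower bound in (19), which needs only finite variance, gives $E_iW_i(Y_i)\ge h(m-o(1))$.

Thus $\inf_n\mathcal F(n)\ge h(m-o(1))$. Lemma 8(i) yields $r^*\ge r_0+(m+1)d-o(d)$, so the expansion fails by at least the cost of one stage. ∎
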